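\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Sph}{\mathbb{S}^{2n-1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Translated points beyond the identity component]{Translated points in contact lens spaces beyond the identity component}
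\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a contactomorphism of a standard lens space of dimension $2n-1$ has at least $2n$ translated points as soon as it acts trivially on the fundamental group. This removes the isotopy assumption from a theorem of Allais. For real projective spaces and lens spaces with equal weights, the bound holds for all coorientation-preserving contactomorphisms. In general the condition on the fundamental group cannot be dropped: we construct contactomorphisms of lens spaces without any translated point.
\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha$ be a contact form on a closed manifold, with Reeb flow $(\phi^\alpha_t)$. All contactomorphisms in this article are smooth and preserve the coorientation. A point $z$ is a translated point of a contactomorphism $\varphi$, with time-shift $t\in\R$, if
\[
\varphi(z)=\phi^\alpha_t(z)\quad\text{and}\quad(\varphi^*\alpha)_z=\alpha_z.
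\]
We write $\T^\alpha_t(\varphi)$ for the set of these points. As a contact counterpart of the Arnol'd conjecture, Sandon \cite{San13} proposed that Morse-theoretic lower bounds should hold for the number of translated points when $\varphi$ is contact-isotopic to the identity.

We study this problem on quotients of the unit sphere $\Sph\subset\C^n$, $n\geq2$. Its standard contact form is $\alpha_0:=\frac1{2\pi}\la iz,\ud z\ra$, where $\la\cdot,\cdot\ra$ is the real scalar product, and its Reeb flow is $z\mapsto e^{2i\pi t}z$. This form is used when no other is specified. Fix $k\geq2$ and weights $w_1,\dots,w_n$ prime to $k$. The map
\begin{equation}\label{eq:action}
g(z_1,\dots,z_n):=(e^{2i\pi w_1/k}z_1,\dots,e^{2i\pi w_n/k}z_n)
\end{equation}
generates a group $G\simeq\Z/k\Z$, and $L^{2n-1}_k:=\Sph/G$ is the associated contact lens space.

For contactomorphisms contact-isotopic to the identity, Sandon \cite{San13} found $2n$ translated points on $\RP^{2n-1}$. Granja-Karshon-Pabiniak-Sandon \cite{GKPS} found $n$ on every lens space, and $2n$ in the non-degenerate case. The optimal bound $2n$ is due to Allais \cite[Theorem~1.1]{All}: a contactomorphism of $\Sph$ that is $G$-equivariantly contact-isotopic to the identity and has finitely many translated points has at least $2n$ time-shifts in $\R/\Z$. Some symmetry is needed, since Cant \cite{Can} later constructed contactomorphisms of the sphere with no translated point. More recently, Allais-Arlove-Sandon \cite{AAS} defined spectral selectors on lens spaces, and Cant-Kilgore-Zhang \cite{CKZ} used equivariant Floer cohomology to obtain translated points for all contact forms on a large class of quotients.

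Each of these existence results starts from a contact isotopy, out of which a generating function or a Floer complex is built. We prove that the symmetry alone is enough. In the statement, $\gamma$ denotes the genus of a free $G$-space (see Section~\ref{se:genus}). It is $0$ for the empty set and $1$ for a non-empty finite set.

\begin{thm}\label{thm:main}
Every $G$-equivariant contactomorphism $\varphi$ of $\Sph$ satisfies
\[
\sum_{t\in\R/\Z}\gamma\big(\T^{\alpha_0}_t(\varphi)\big)\geq2n.
\]
In particular, if $\varphi$ has finitely many translated points, then it has at least $2n$ time-shifts in $\R/\Z$.
\end{thm}

\begin{cor}\label{cor:lens}
A contactomorphism of $L^{2n-1}_k$ that acts trivially on the fundamental group has at least $2n$ translated points. This applies to all contactomorphisms in each of the following cases:
\begin{enumerate}[(a)]
\item the weights are equal, as for $\RP^{2n-1}$;
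\item $k$ is prime and there is no $a\neq1$ in $\Z/k\Z$ for which $(aw_1,\dots,aw_n)$ is a permutation of $(w_1,\dots,w_n)$ modulo $k$.
\end{enumerate}
\end{cor}

The bound is already attained near the identity \cite[\S1]{All}. Theorem~\ref{thm:main} is the periodic case of an estimate valid for all invariant contact forms.

\begin{thm}\label{thm:forms}
For every $G$-equivariant contactomorphism $\varphi$ of $\Sph$, there is a constant $C$ with the following property. Let $\alpha=\alpha_0/h$, where $h$ is a smooth $G$-invariant function such that $h(z)\geq\sum_lb_l|z_l|^2$ for some $b_1,\dots,b_n>0$. Then
\[
\sum_{t\in[0,T]}\gamma\big(\T^\alpha_t(\varphi)\big)\geq2(b_1+\dots+b_n)T-C,\qquad\forall T>0.
\]
\end{thm}

\begin{cor}\label{cor:spaceforms}
Let $\Gamma\subset U(n)$ be a finite group acting freely on $\Sph$. A contactomorphism of $\Sph/\Gamma$ that has a lift commuting with a non-trivial element of $\Gamma$ has a translated point for every contact form defining the standard structure. Unless $\Gamma$ is cyclic of odd order, this applies to all contactomorphisms.
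\end{cor}

One could hope to remove the last assumption and prove that all contactomorphisms of all lens spaces have $2n$ translated points. This is false, and even existence fails.

\begin{thm}\label{thm:counter}
Let $k\geq3$ be odd and let $n$ be the multiplicative order of $2$ modulo $k$. Assume that $\sqrt n\geq216(\lceil\log_2k\rceil+5)^3$, which holds when $k$ is a large power of $3$. Then the lens space $L^{2n-1}_k$ with weights $1,2,4,\dots,2^{n-1}$ has a contactomorphism without translated points. It acts on the fundamental group by multiplication by $2$.
\end{thm}

We do not determine the minimal number of translated points in every isotopy class that acts non-trivially on the fundamental group.

For $3$-dimensional lens spaces, the contact mapping class group has at most two elements \cite{Min}. In high dimensions, pseudo-isotopy theory provides components to which Corollary~\ref{cor:lens} applies and the earlier results do not.

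\begin{prop}\label{prop:exotic}
Let $p$ be a sufficiently large prime and let $n\geq10$ be even. The lens space $L^{2n-1}_p$ with weights $1,-1,\dots,1,-1$ has a contactomorphism that is homotopic, but not smoothly isotopic, to the identity.
\end{prop}

Let us describe the proof of Theorem~\ref{thm:forms}. Writing $\varphi^*\alpha_0=e^\ell\alpha_0$, we lift $\varphi$ to the symplectomorphism
\begin{equation}\label{eq:lift}
\Phi(rz):=re^{-\ell(z)/2}\varphi(z),\qquad r>0,\ z\in\Sph,
\end{equation}
of $\C^n\setminus0$, and we set $\Phi(0):=0$. Without an isotopy, the construction of Givental \cite{Giv} and Th\'eret \cite{The} gives no generating function for $\Phi$. We borrow the idea of Whitehead's lemma in algebraic $K$-theory: the product $\Phi\times\Phi^{-1}$ is a commutator of $\Phi\times\id$ with a rotation of $\C^n\times\C^n$, so it can be joined to the identity. The resulting path is singular, and we have to cut it off near the singular set. We describe the additional fixed points that this may create, and eliminate them by general position. The number of variables of the generating function then depends on the cut-off. We therefore use a Lusternik-Schnirelmann argument in which no estimate depends on the number of variables.

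\subsection*{Organization of the paper}
Section~\ref{se:genus} collects the properties of the genus. Section~\ref{se:bound} contains the variational setting and the proofs of Theorems~\ref{thm:main} and~\ref{thm:forms}. Section~\ref{se:classes} deals with isotopy classes: we prove the two corollaries, Theorem~\ref{thm:counter} and Proposition~\ref{prop:exotic}.

\section{The Krasnosel'ski\u{\i}-Schwarz genus}\label{se:genus}

Let $E=\C^N$ be a power of $\C^n$, with the diagonal action of $G$. The genus $\gamma(X)$ of an invariant subset $X\subset E\setminus0$ is the least number of relatively open invariant subsets needed to cover $X$, each admitting a continuous equivariant map to $G$. We use the following classical facts \cite{Kra,Sch}.

\begin{prop}\label{prop:genus}
\leavevmode
\begin{enumerate}[(i)]
\item If there is a continuous equivariant map $X\to Y$, then $\gamma(X)\leq\gamma(Y)$.
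\item Every $X$ has an invariant open neighborhood of the same genus.
\item $\gamma(X\cup Y)\leq\gamma(X)+\gamma(Y)$.
\item If $W\subset E$ is an invariant subspace, then $\gamma(W\setminus0)=\dim_\R W$.
\end{enumerate}
\end{prop}

Property (i) is immediate. For (ii), each member of a cover as above is the disjoint union of the translates of a relatively open set $O$. One replaces $O$ with the set of points strictly closer to $O$ than to its other translates. Property (iii) follows from (ii), and (iv) is Krasnosel'ski\u{\i}'s theorem.

\section{The optimal bound without an isotopy}\label{se:bound}

\subsection{Generating functions and their index}

We use the broken-trajectory generating functions that go back to Chaperon \cite{Cha}, in the form given in \cite[\S3.1]{All}. The index below is a variant of Givental's \cite{Giv,GKPS}, with the genus in place of the cohomological index. Homogeneity always refers to positive scalars.

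Call $f:E\to\R$ \emph{elementary} if it is invariant, $2$-homogeneous and of class $C^1$, with a $1$-Lipschitz gradient. The maps $\id\pm\frac i2\nabla f$ are then bi-Lipschitz homeomorphisms of $E$, so the formula
\[
\sigma_f\big(x-\tfrac i2\nabla f(x)\big)=x+\tfrac i2\nabla f(x)
\]
defines an equivariant $1$-homogeneous homeomorphism $\sigma_f$. If $f$ is smooth on $E\setminus0$, then $\sigma_f$ is a diffeomorphism of $E\setminus0$. For $\theta\in(-\frac1{10},\frac1{10})^N$, the function
\[
q_\theta(x):=\sum_{l=1}^N\tan(\pi\theta_l)|x_l|^2
\]
is elementary, and $\sigma_{q_\theta}$ multiplies the $l$-th coordinate by $e^{2i\pi\theta_l}$.

Let $\ff=(f_1,\dots,f_m)$ be a tuple of elementary functions, and put $\sigma_\ff:=\sigma_{f_m}\circ\dots\circ\sigma_{f_1}$. When $m$ is odd, which can be arranged by appending the zero function, define $F_\ff:E^m\to\R$ by
\[
F_\ff(v):=\sum_{j\in\Z/m\Z}\Big(f_j(x_j)+\frac12\la v_j,iv_{j+1}\ra\Big),\qquad x_j:=\frac{v_j+v_{j+1}}2.
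\]
With $z_j:=x_j-\frac i2\nabla f_j(x_j)$, we have
\[
\nabla_{v_j}F_\ff=\tfrac12\nabla f_j(x_j)+\tfrac12\nabla f_{j-1}(x_{j-1})+i(x_j-x_{j-1})=i\big(z_j-\sigma_{f_{j-1}}(z_{j-1})\big).
\]
Since $m$ is odd, $v\mapsto(x_j)$ is a linear isomorphism. Hence $F_\ff$ has a non-zero critical point if and only if $\sigma_\ff$ has a non-zero fixed point. We set
\[
\ind\ff:=\gamma\big(\{F_\ff\leq0\}\setminus0\big).
\]

\begin{lem}\label{lem:index}
\leavevmode
\begin{enumerate}[(i)]
\item The index is constant along a continuous path of tuples $\ff$ for which $\sigma_\ff$ has no non-zero fixed point.
\item If $\ff$ and $\ff'$ differ only in their $j$-th entry, and $f_j=f'_j$ outside an invariant set $U\subset E\setminus0$, then $|\ind\ff-\ind\ff'|\leq\gamma(U)$.
\item Let $\theta^1,\dots,\theta^m\in(-\frac1{10},\frac1{10})^N$ and $\Sigma:=\sum_{j,l}\theta^j_l$. If $f_j\leq q_{\theta^j}$ for all $j$, then $\ind\ff\geq(m-1)N-2\Sigma$. If $f_j\geq q_{\theta^j}$ for all $j$, then $\ind\ff\leq(m+1)N-2\Sigma$.
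\end{enumerate}
\end{lem}

\begin{proof}
(i) Restrict all functions to the unit sphere of $E^m$. By Euler's identity, $0$ is a regular value of $F_\ff$. For small $\eta>0$, the gradient flow thus gives an equivariant map $\{F_\ff\leq\eta\}\to\{F_\ff\leq-\eta\}$. If $\ff'$ is close to $\ff$, then $\{F_{\ff'}\leq0\}$ lies between these two sets, so all three have the same genus.

(ii) The set $\{F_{\ff'}\leq0\}$ is contained in $\{F_\ff\leq0\}\cup\{x_j\in U\}$, and $\{x_j\in U\}$ maps equivariantly to $U$. The roles of $\ff$ and $\ff'$ are symmetric.

(iii) By a limiting argument, moving the $\theta^j_l$ in the direction that preserves the hypothesis, we may assume that no $\vartheta_l:=\sum_j\theta^j_l$ is an integer. The quadratic form $Q$ associated with $(q_{\theta^1},\dots,q_{\theta^m})$ is then non-degenerate. It stays so when each $\theta^j_l$ is moved linearly to $\vartheta_l/m$, since the generated rotation does not change. The resulting Hermitian form is diagonal in the Fourier basis $v_j=e^{2i\pi rj/m}e_l$, where $r\in\Z$ and $|r|<m/2$. Its eigenvalues are
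\[
\cos^2(\pi r/m)\big(\tan(\pi\vartheta_l/m)-\tan(\pi r/m)\big).
\]
So the negative space $W$ of $Q$ has real dimension $\sum_l(m-1-2\lfloor\vartheta_l\rfloor)$, which lies between the two stated bounds. If $F_\ff\leq Q$, then $\{F_\ff\leq0\}$ contains $W$. If $F_\ff\geq Q$, then the orthogonal projection sends $\{F_\ff\leq0\}\setminus0$ to $W\setminus0$. We conclude by Proposition~\ref{prop:genus}.
\end{proof}

A \emph{conical Hamiltonian} is an invariant $2$-homogeneous function $H:E\to\R$ that is smooth on $E\setminus0$. The flow $\Psi^t_H$ of $i\nabla H$ preserves the form $\la iz,\ud z\ra$. For small $|t|$, the map $z\mapsto x:=\frac12(z+\Psi^t_H(z))$ is a diffeomorphism of $E\setminus0$, and we put
\[
f_{H,t}(x):=\tfrac12\la iz,\Psi^t_H(z)\ra.
\]
The invariance of $\la iz,\ud z\ra$ gives $\nabla f_{H,t}(x)=i(z-\Psi^t_H(z))$. Euler's identity gives
\begin{equation}\label{eq:taylor}
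f_{H,t}=tH+O(t^2)
\end{equation}
in the $C^2$-topology on the unit sphere. Thus, for small $|t|$, the function $f_{H,t}$ is elementary and $\sigma_{f_{H,t}}=\Psi^t_H$.

We say that a homeomorphism $\Theta$ of $E$ has \emph{length at most $c$} if $\Theta=\sigma_\ff$ for a tuple such that
\[
|f_j(x)|\leq\tan(\pi c_j)\|x\|^2,\qquad0\leq c_j<\tfrac1{10},\qquad\textstyle\sum_jc_j\leq c.
\]
The number of entries is not restricted. Such bounds add under composition, and they pass from $\Theta$ to $\Theta\times\id$ and $\id\times\Theta$. If $|H(z)|\leq\pi b\|z\|^2$, then $\Psi^1_H$ has length at most $b+1$: take $m$ copies of $f_{H,1/m}$ with $m$ large, and use \eqref{eq:taylor}.

\subsection{Doubling the dimension}

Let $\varphi$ be an equivariant contactomorphism of $\Sph$ and let $\Phi$ be its lift \eqref{eq:lift}. The next statement replaces the missing isotopy.

\begin{prop}\label{prop:double}
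There is a constant $c$, depending only on $\Phi$, with the following property. Let $(A_s)_{s\in I}$ be a smooth family of $1$-homogeneous diffeomorphisms of $\C^n\setminus0$, extended by $A_s(0)=0$, where $I$ is a finite disjoint union of compact intervals. Assume that no $A_s\Phi$ has a non-zero fixed point. Then there is a homeomorphism $\Theta$ of $\C^n\times\C^n$ of length at most $c$ such that no $(A_s\times\id)\Theta$ has a non-zero fixed point.
\end{prop}

The flow of $K(u,y):=\la iu,y\ra$ on $\C^n\times\C^n$ is the rotation $\dot u=y$, $\dot y=-u$. Fix a smooth function $\rho:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For small $\eps>0$, consider the conical Hamiltonian
\[
K_\eps:=\rho(r/\eps)K,\qquad r(u,y):=\|u\|/\|(u,y)\|.
\]
It is invariant under multiplication by unit complex numbers, so its flow preserves the unit sphere. As $\eps\to0$, its trajectories follow the rotation, except that they may pause once on $\{u=0\}$.

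\begin{lem}\label{lem:limit}
Let $\eps\to0$ along a sequence, and for each $\eps$ take a trajectory of $K_\eps$ in the unit sphere, defined on $[0,\frac\pi2]$. A subsequence converges uniformly to a curve $(u,y)$, and one of the following holds:
\begin{enumerate}[(a)]
\item $u(\frac\pi2)=y(0)$ and $y(\frac\pi2)=-u(0)$;
\item there are $e\in\Sph$ and $0\leq\tau_0<\tau_1\leq\frac\pi2$ such that
\[
(u,y)(0)=(-\sin\tau_0\,e,\ \cos\tau_0\,e),\qquad(u,y)(\tfrac\pi2)=(\cos\tau_1\,e,\ \sin\tau_1\,e).
\]
\end{enumerate}
\end{lem}

\begin{proof}
On the unit sphere, the vector field of $K_\eps$ is that of $K$ where $\|u\|\geq\eps$. Where $0<\|u\|\leq\eps$, we have $|K|\leq\eps$, $\|\nabla_ur\|\leq1$ and $\|\nabla_yr\|\leq\eps$. Hence every trajectory satisfies
\[
\|\dot u\|\leq1+\max|\rho'|,\qquad\|\dot y+u\|\leq(1+\max|\rho'|)\eps.
\]
By the Arzel\`a-Ascoli theorem, a subsequence converges. The limit satisfies $\dot y=-u$ everywhere, and $\dot u=y$ where $u\neq0$.

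If $u$ has at most one zero, then $\dot u=y$ everywhere and (a) holds. Otherwise, let $\tau_0<\tau_1$ be the first and last zeros of $u$. On a component $(\tau',\tau'')$ of $\{u\neq0\}$ contained in $[\tau_0,\tau_1]$, we would have $u(\tau)=\sin(\tau-\tau')y(\tau')$. This cannot vanish at $\tau''$, because $\tau''-\tau'<\pi$. So $u=0$ on $[\tau_0,\tau_1]$, and $y$ is equal to a constant unit vector $e$ there. Integrating the rotation on $[0,\tau_0]$ and on $[\tau_1,\frac\pi2]$ gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
We first choose two perturbations. Since $G$ acts freely on $\Sph$, the gradient of a conical Hamiltonian at a given point can be any vector. By compactness, there are conical Hamiltonians $H_1,\dots,H_d$ on $\C^n$ whose gradients span $\C^n$ over $\R$ at every non-zero point. Let $B_\lambda$ be the time-one map of $\sum\lambda_jH_j$. For $\lambda$ in a small ball around $0\in\R^d$, the map $B_\lambda$ has length at most $2$, and $\lambda\mapsto B_\lambda(z)$ is a submersion for all $z\neq0$.

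For $e\in\Sph$, the map $(\lambda,e)\mapsto B_\lambda\Phi^{-1}(e)-e\in\C^n$ is therefore a submersion, and
\[
(\lambda,e)\mapsto\big(e,\ B_\lambda\Phi^{-1}(e)/\|B_\lambda\Phi^{-1}(e)\|\big)
\]
is transverse to the diagonal of $\Sph\times\Sph$. By parametric transversality, and since $\dim\Sph<2n$, we can choose $B=B_\lambda$ so that
\begin{enumerate}
\item[(P1)] $B\Phi^{-1}$ has no non-zero fixed point;
\item[(P2)] the set $P:=\{e\in\Sph\mid B\Phi^{-1}(e)\in\R_{>0}\,e\}$ is finite.
\end{enumerate}
The union of the rays $\R_{>0}\,A_s^{-1}\Phi^{-1}(-e)$, for $s\in I$ and $e\in P$, is a smooth image of a surface. It has measure zero in $\C^n$ because $n\geq2$. We can thus choose $B'=B_{\lambda'}$, with $\lambda'$ arbitrarily small, so that
\begin{enumerate}
\item[(P3)] $A_sB'(-e)\notin\R_{>0}\,\Phi^{-1}(-e)$ for all $s\in I$ and $e\in P$.
\end{enumerate}
If $\lambda'$ is small enough, the compactness of $I\times\Sph$ also ensures that
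\begin{enumerate}
\item[(P4)] no $A_sB'\Phi$ has a non-zero fixed point.
\end{enumerate}

Let $J:=\Psi_K^{-\pi/2}$, that is $J(u,y)=(-y,u)$, and set
\[
\Theta_\eps:=(B'\times B)\circ J\circ(\Phi^{-1}\times\id)\circ\Psi^{\pi/2}_{K_\eps}\circ(\Phi\times\id).
\]
The map $\Phi\times\id$ is a symplectomorphism of $\{u\neq0\}$, and $K_\eps$ vanishes near $\{u=0\}\setminus0$. So $K_\eps\circ(\Phi\times\id)$ is a conical Hamiltonian, and its time-$\frac\pi2$ map is the composition of the last three factors. This Hamiltonian is bounded in absolute value by $\frac M2\|(u,y)\|^2$, where $M:=\max_{\Sph}\|\Phi\|$. Therefore $\Theta_\eps$ has length at most $c:=M+7$.

We claim that $\Theta_\eps$ has the required property for small $\eps$. Suppose that $(A_s\times\id)\Theta_\eps$ has a non-zero fixed point. After rescaling, its image under $\Phi\times\id$ is the initial point of a trajectory $(u,y)$ of $K_\eps$ in the unit sphere such that
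\begin{equation}\label{eq:boundary}
\Phi^{-1}(u(0))=A_sB'\big(-y(\tfrac\pi2)\big),\qquad y(0)=B\Phi^{-1}\big(u(\tfrac\pi2)\big).
\end{equation}
If this happens for a sequence $\eps\to0$, then \eqref{eq:boundary} holds for some $s\in I$ and some limit curve given by Lemma~\ref{lem:limit}.

In case (a), $y(0)$ is fixed by $B\Phi^{-1}$ and $\Phi^{-1}(u(0))$ is fixed by $A_sB'\Phi$. Both vanish by (P1) and (P4), which is impossible on the unit sphere. In case (b), the equations become
\[
\sin\tau_0\,\Phi^{-1}(-e)=\sin\tau_1\,A_sB'(-e),\qquad\cos\tau_0\,e=\cos\tau_1\,B\Phi^{-1}(e).
\]
As $\sin\tau_1>0$ and $\cos\tau_0>0$, all four coefficients are positive. The second equation shows that $e\in P$, and the first then contradicts (P3).
\end{proof}

\subsection{Proof of the main theorems}

Proposition~\ref{prop:double} only transfers the absence of fixed points. We therefore modify the Reeb flow near each time-shift before applying it. The use of a cut-off function near the fixed set is in the spirit of the Lusternik-Schnirelmann inequality for Hamiltonian spectral invariants, see for instance \cite{BHS}.

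\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The flow of $H(z):=\pi\|z\|^2h(z/\|z\|)$ is the lift of the Reeb flow of $\alpha$. Hence $\T_t:=\T^\alpha_t(\varphi)$ is the set of fixed points of $\Psi_H^{-t}\Phi$ in $\Sph$. We may assume that $[0,T]$ contains finitely many time-shifts, since the sum is infinite otherwise.

Fix a small $\eta>0$. Choose $0=s_0<s_1<\dots<s_m\leq T$ such that $s_m\geq T-\eta$ and none of $s_1,\dots,s_m$ is a time-shift. Let $\tau_j(t)$ be the length of $[0,t]\cap[s_{j-1},s_j]$, and put
\[
f_j^t:=f_{H,-\tau_j(t)},\qquad\ff^t:=(f_1^t,\dots,f_m^t),\qquad t\in[s_1,s_m].
\]
Then $\sigma_{\ff^t}=\Psi_H^{-t}$. By \eqref{eq:taylor}, if the subdivision is fine enough, all the gradients $\nabla f_j^t$ are $\frac12$-Lipschitz and
\begin{equation}\label{eq:ends}
f_1^{s_1}\geq q_{(-\eta,\dots,-\eta)},\qquad f_j^{s_m}\leq q_{\theta^j}\ \text{ with }\ \theta^j_l:=-(b_l-\eta)(s_j-s_{j-1}).
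\end{equation}
Note also that $f_j^{s_1}=0$ for $j\geq2$.

\emph{Step 1: localizing the crossings.}
Let $t_*\in(s_{j-1},s_j)$ be a time-shift, with $j\geq2$. Put $f:=f_j^{t_*}$ and $\Xi:=\Psi_H^{-s_{j-1}}\Phi$. If $\ff$ is obtained from $\ff^{t_*}$ by replacing $f$ with an elementary function $f'$, then $\sigma_\ff\Phi=\sigma_{f'}\Xi$. The fixed points of this map are the points $x+\frac i2\nabla f'(x)$, where $x$ is a zero of the $1$-homogeneous map
\[
D_{f'}(x):=\Xi\big(x+\tfrac i2\nabla f'(x)\big)-x+\tfrac i2\nabla f'(x).
\]
In particular, the zero set $Y\subset\Sph$ of $D_f$ maps equivariantly to $\T_{t_*}$. So it has an invariant open neighborhood $U\subset\Sph$ with $\gamma(U)\leq\gamma(\T_{t_*})$. Let $\chi$ be a smooth invariant function on $\Sph$, supported in $U$ and equal to $1$ on an open neighborhood $U'$ of $Y$. Extend it $0$-homogeneously, and set
\[
f^{t,r}:=f+(1-r+r\chi)(f_j^t-f),\qquad r\in[0,1].
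\]
As $t\to t_*$, these functions converge to $f$ in the $C^2$-topology on $\Sph$, uniformly in $r$. For $t=t_*\pm\delta$ with $\delta>0$ small, they are therefore elementary, and $D_{f^{t,r}}$ has no zero in the compact set $\Sph\setminus U'$. It has no zero in $U'$ either, because $f^{t,r}=f_j^t$ on $\R_{>0}U'$ and $t$ is not a time-shift.

We have thus deformed $\ff^{t_*\pm\delta}$, through tuples for which $\sigma_\ff\Phi$ has no non-zero fixed point, into tuples $\ff^\pm(t_*)$ whose $j$-th entries are $f^{t_*\pm\delta,1}$. These two tuples differ only in the $j$-th entry, and only on $\R_{>0}U$.

\emph{Step 2: doubling.}
Let $t_1<\dots<t_d$ be the time-shifts in $[s_1,s_m]$. Together with the path $(\ff^t)$, Step~1 gives $d+1$ piecewise smooth paths of tuples,
\[
\ff^{s_1}\rightsquigarrow\ff^-(t_1),\quad\ff^+(t_1)\rightsquigarrow\ff^-(t_2),\quad\dots,\quad\ff^+(t_d)\rightsquigarrow\ff^{s_m},
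\]
along which $\sigma_\ff\Phi$ has no non-zero fixed point. (If $d=0$, there is one path from $\ff^{s_1}$ to $\ff^{s_m}$.) Apply Proposition~\ref{prop:double} to the family of all these maps $\sigma_\ff$. Let $\mathbf{g}$ be a tuple on $\C^{2n}$ showing that $\Theta$ has length at most $c$. With $\pr:\C^n\times\C^n\to\C^n$ the first projection, define
\[
\nu(\ff):=\ind(\mathbf{g},f_1\circ\pr,\dots,f_m\circ\pr),
\]
where we arrange that the total number $m'$ of entries is odd. The tuple on the right generates $(\sigma_\ff\times\id)\Theta$. By Lemma~\ref{lem:index}~(i), $\nu$ is constant along each of the $d+1$ paths. By Lemma~\ref{lem:index}~(ii), applied to the sets $\pr^{-1}(\R_{>0}U)$, it changes by at most $\gamma(\T_{t_i})$ from $\ff^-(t_i)$ to $\ff^+(t_i)$. Hence
\begin{equation}\label{eq:jumps}
\nu(\ff^{s_m})-\nu(\ff^{s_1})\leq\sum_{t\in[0,T]}\gamma(\T_t).
\end{equation}

\emph{Step 3: the total variation.}
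Lemma~\ref{lem:index}~(iii) with $N=2n$, the bound on the length and \eqref{eq:ends} give
\begin{align*}
\nu(\ff^{s_1})&\leq2n(m'+1)+4nc+2n\eta,\\
\nu(\ff^{s_m})&\geq2n(m'-1)-4nc+2s_m\textstyle\sum_l(b_l-\eta).
\end{align*}
The number $m'$ cancels in the difference. Inserting these bounds in \eqref{eq:jumps} and letting $\eta\to0$, we obtain the theorem with $C:=4n(2c+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the sum in the statement. Apply Theorem~\ref{thm:forms} with $h=1$ and $b_1=\dots=b_n=1$. By periodicity, $(T+1)S\geq2nT-C$ for every positive integer $T$. Hence $S\geq2n$.
\end{proof}

\section{Isotopy classes of contactomorphisms}\label{se:classes}

\subsection{The action on the fundamental group}

A contactomorphism of $L_k^{2n-1}$ acts on the fundamental group by multiplication by a unit $a\in\Z/k\Z$. Its lifts $\varphi$ to $\Sph$ satisfy $\varphi g=g^a\varphi$, and their translated points project to translated points.

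\begin{proof}[Proof of Corollary~\ref{cor:lens}]
If $a=1$, the lift $\varphi$ is equivariant, so each $G$-orbit of translated points has a single time-shift in $\R/\Z$. By Theorem~\ref{thm:main}, there are at least $2n$ such orbits. It remains to prove that $a=1$ in the two listed cases.

(a) Here $G$ is generated by $R_{1/k}$, where $R_t:=e^{2i\pi t}\id$. The flow $R'_t:=\Phi R_t\Phi^{-1}$ is generated by $\pi\|\Phi^{-1}(z)\|^2$, which is a positive conical Hamiltonian because $\Phi$ normalizes $G$. Suppose that $a\neq1$. Multiplication by $a$ is then a permutation of $\{1,\dots,k-1\}$ that is not increasing. So there are $j<j'$ whose images satisfy $l>l'$. Follow $R_t$ for $t\in[l'/k,l/k]$, and then $R'_t$ for $t\in[j/k,j'/k]$. Since $R_{l/k}=R'_{j/k}$ and $R'_{j'/k}=R_{l'/k}$, this is a loop. None of its elements has a non-zero fixed point.

Run through this loop $d$ times. Represent the resulting path by tuples whose first entries are fixed forms $q_\theta$ generating $R_{l'/k}$. The other entries are functions $f_{H,\tau}$, with $H$ one of the two Hamiltonians, switched on one after the other as in the proof of Theorem~\ref{thm:forms}. For a fine subdivision, \eqref{eq:taylor} gives $f_{H,\tau}\geq q_{(b\tau,\dots,b\tau)}$ with $b>0$ independent of $d$. The total duration is at least $2d/k$. By Lemma~\ref{lem:index}~(iii), the index decreases by at least $4nbd/k-2n$. For large $d$, this contradicts Lemma~\ref{lem:index}~(i).

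(b) The case $k=2$ is trivial, so let $k$ be odd. Let $x\in H^2(L_k^{2n-1};\F_k)$ be the Chern class of the line bundle of weight $1$, and let $y$ generate $H^1(L_k^{2n-1};\F_k)$. The contactomorphism multiplies $x$ and $y$ by $a$. It preserves the total Chern class $\prod_j(1+w_jx)$ of the contact structure. It also preserves the top class $yx^{n-1}\neq0$, so $a^n=1$. Together these facts give
\[
\prod_j(1+aw_jX)=\prod_j(1+w_jX)\quad\text{in }\F_k[X].
\]
Thus multiplication by $a$ permutes the weights, and $a=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spaceforms}]
In suitable unitary coordinates, a non-trivial element of $\Gamma$ has the form \eqref{eq:action}. The first assertion therefore follows from Theorem~\ref{thm:forms}. For the second, we check that every automorphism $\vartheta$ of $\Gamma$ fixes a non-trivial element. If $\Gamma$ has even order, its only involution $-\id$ is fixed.

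If $\Gamma$ has odd order, then by \cite[Theorem~6.1.11]{Wol} it has a presentation
\[
\la A,B\mid A^m=B^N=1,\ BAB^{-1}=A^r\ra,\qquad\gcd(N(r-1),m)=1,
\]
in which the order $d$ of $r$ modulo $m$ divides $N$, and each prime factor of $d$ divides $N/d$. As $\Gamma$ is not cyclic, $d$ has a prime factor $q$. The element $x:=B^{N/q}$ is central of order $q$. The commutator subgroup $\la A\ra$ is preserved by $\vartheta$, so the last relation forces $\vartheta(B)\in\la A\ra B^b$ with $b\equiv1$ modulo $d$. Hence $\vartheta(x)x^{-1}$ belongs to $\la A\ra$ and is central in $\Gamma$. It is trivial, because $\gcd(r-1,m)=1$.
\end{proof}

\subsection{A contactomorphism without translated points}

We now prove Theorem~\ref{thm:counter}. Its assumption holds for $k=3^s$ with $s$ large, since then $n=2\cdot3^{s-1}$. Put
\[
m:=\lceil\log_2k\rceil,\qquad\delta:=(m+5)^{-3/2},\qquad\eps:=3/\sqrt n,
\]
so that the assumption reads $\eps\leq\delta^2/72$. Index the coordinates of $\C^n$ by $l\in\Z/n\Z$, so that $g$ multiplies $z_l$ by $e^{2i\pi2^l/k}$. The shift $(Sz)_l:=z_{l+1}$ satisfies $Sg=g^2S$.

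We use the M\"obius flow from the examples of Cant and Cant-Hedicke on the sphere \cite{Can,CH}:
\[
\mu_s(z):=\frac{z+\kappa_s(z)e_0}{z_0\sinh s+\cosh s},\qquad\kappa_s(z):=(\cosh s-1)z_0+\sinh s.
\]
Its vector field is $e_0-z_0z$, its contact Hamiltonian is $h_0(z)=-\frac1\pi\operatorname{Im}z_0$, and $\mu_s^*\alpha_0=|z_0\sinh s+\cosh s|^{-2}\alpha_0$. Those examples use a large time $s$. After composition with $S$, a very short time is enough.

\begin{lem}\label{lem:mobius}
The contactomorphism $S\mu_\eps$ of $\Sph$ has no translated point.
\end{lem}

\begin{proof}
At a translated point $z$, the denominator of $\mu_\eps$ has modulus $1$. Hence $S(z+\kappa_\eps(z)e_0)=\lambda z$ with $|\lambda|=1$. This means that $z_{l+1}=\lambda z_l$ for $l\neq-1$ and $\kappa_\eps(z)=\lambda z_{-1}-z_0$. All the coordinates thus have modulus $1/\sqrt n$, and $|\kappa_\eps(z)|\leq2/\sqrt n=2\eps/3$. But $|\kappa_\eps(z)|\geq\sinh\eps-(\cosh\eps-1)=1-e^{-\eps}>2\eps/3$.
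\end{proof}

The flow $\mu_s$ is not equivariant. However, only its behavior near the eigenvectors of $S$ matters, and $G$ displaces that region. Define
\[
d(z):=\min_{|\lambda|=1}\|Sz-\lambda z\|,\qquad U:=\{z\in\Sph\mid d(z)<\delta\}.
\]
The function $d$ is $2$-Lipschitz on $\Sph$, and it is smooth where $0<d<\sqrt2$.

\begin{lem}\label{lem:disjoint}
The sets $g^jU$, for $j\in\Z/k\Z$, are pairwise disjoint.
\end{lem}

\begin{proof}
Suppose that $z$ and $g^jz$ lie in $U$, with $j\neq0$. Since $Sg^j=g^{2j}S$, there are unit complex numbers $\lambda,\lambda'$ with $\|Sz-\lambda z\|<\delta$ and $\|g^jSz-\lambda'z\|<\delta$. With $\omega:=\lambda'/\lambda$, we get $\|(g^j-\omega)z\|<2\delta$. Applying $S$ and replacing $Sz$ with $\lambda z$ gives $\|(g^{2j}-\omega)z\|<4\delta$. Therefore
\[
\|g^jz-z\|=\|g^{2j}z-g^jz\|<6\delta.
\]
Let $\Lambda$ be the set of indices $l$ such that $2^lj/k$ is at distance at least $\frac14$ from $\Z$. Write $z_\Lambda$ for the projection of $z$ to the corresponding coordinates. The last inequality gives $\sqrt2\|z_\Lambda\|<6\delta$, so $\|z_\Lambda\|<5\delta$. From $\|Sz-\lambda z\|<\delta$ we deduce, by induction on $r\geq0$, that $\|z_{\Lambda+r}\|<(5+r)\delta$.

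The distance from $2^lj/k$ to $\Z$ is at least $1/k$, and it doubles at the next index whenever it is less than $\frac14$. So $\Lambda$ meets every string of $m$ consecutive indices, and the sets $\Lambda+r$ with $0\leq r<m$ cover $\Z/n\Z$. We reach the contradiction $1=\|z\|^2\leq m(m+4)^2\delta^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\beta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$, with $|\beta'|\leq3$. Consider the invariant contact Hamiltonian
\[
h:=\sum_{j\in\Z/k\Z}\big(\beta(d/\delta)h_0\big)\circ g^{-j},
\]
and let $\psi_s$ be its flow. By Lemma~\ref{lem:disjoint}, the terms have disjoint supports. So $h=h_0$ on $\{d<\delta/2\}$, while $\pi|h|\leq1$ and $\pi\|\nabla h\|\leq1+6/\delta$ everywhere. The contact vector field of $h$ is the tangential part of $2\pi h\,iz+\pi i\nabla h$, whose norm is at most $9/\delta$. Hence $\psi_s$ moves points by at most $9\eps/\delta\leq\delta/8$ for $0\leq s\leq\eps$.

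The map $\varphi:=S\psi_\eps$ satisfies $\varphi g=g^2\varphi$, so it descends to $L^{2n-1}_k$. A translated point of the quotient map lifts to a point $z$ such that $(\varphi^*\alpha_0)_z=(\alpha_0)_z$ and $\varphi(z)=\lambda g^jz$, with $|\lambda|=1$. Then $\varphi(g^{-j}z)=\lambda g^{-j}z$, so we may assume that $j=0$. Now $d(z)\leq\|Sz-S\psi_\eps(z)\|\leq\delta/8$, and the trajectory $(\psi_s(z))_{0\leq s\leq\eps}$ stays in $\{d\leq3\delta/8\}$. It follows that $\psi_\eps=\mu_\eps$ near $z$. Thus $z$ is a translated point of $S\mu_\eps$, contrary to Lemma~\ref{lem:mobius}.
\end{proof}

\subsection{Contactomorphisms from pseudo-isotopies}

The use of pseudo-isotopies as a source of examples in symplectic and contact topology goes back at least to Eliashberg-Gromov \cite{EG}. The results above do not depend on this subsection.

For a compact manifold $X$, let $\mathcal{C}(X)$ be the group of diffeomorphisms of $X\times[0,1]$ that are the identity near $X\times0\cup\partial X\times[0,1]$. The \emph{top} of $c\in\mathcal{C}(X)$ is its restriction to $X\times1$, and one may assume that $c$ is a product near there. The stabilization $\mathcal{C}(X)\to\mathcal{C}(X\times D^n)$ is $c\mapsto c\times\id$ followed by a bending of corners. The top of the stabilization is the restriction of $c\times\id$ to $X\times\Delta$, where $\Delta$ is the $n$-disc $(1\times D^n)\cup([0,1]\times\partial D^n)$ with its corner rounded. We use three known facts.
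\begin{enumerate}[(1)]
\item Stabilization is bijective on $\pi_0$ when $\dim X\geq9$ \cite{Igu}.
\item In these dimensions, a $3$-connected inclusion of codimension zero induces a bijection on $\pi_0\mathcal{C}$ (see \cite[\S2]{Hat}, together with (1)).
\item For $p$ a large prime, a lens space of dimension at least $9$ with fundamental group $\Z/p\Z$ has a diffeomorphism that is pseudo-isotopic, but not isotopic, to the identity. This follows from the computation of its mapping class group by Hsiang-Jahren \cite{HJ}, based on \cite{HW}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:exotic}]
By (3), it suffices to show that the top of every pseudo-isotopy of $L:=L_p^{2n-1}$ is isotopic to a contactomorphism.

Let $G$ act on $V=(\R^2)^{n/2}$ by rotating each plane through the angle $2\pi/p$. The complexification $T^*V=V\oplus iV$, with coordinates $(x,y)$, has the required weights. Let $S(V)$ be the unit sphere of $V$, and let $X\subset S(V)/G$ be a closed tubular neighborhood of a $3$-dimensional linear lens space. The inclusion $X\subset L$ is $3$-connected. The oriented vector bundle $S(V)\times_GV$ is trivial over $X$, because $X$ retracts to a $3$-complex and $H^2(X;\Z/2\Z)=0$. Fix an orthonormal trivialization.

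Given $c\in\mathcal{C}(X)$, let it act on $X\times[\frac14,\frac12]\subset(V\setminus0)/G$, the second coordinate being the radius. Extend it by its top for larger radii, and by the identity elsewhere. It lifts to an equivariant diffeomorphism $f$ of $V$, which is the identity near $0$, and which is homogeneous and preserves the norm on $\{\|x\|\geq\frac12\}$. Let $F(x,y):=(f(x),(Df(x)^{\mathsf T})^{-1}y)$ be its cotangent lift.

Take a smooth function $\eta$ that vanishes on $[0,1]$ and is positive on $(1,\infty)$, with $0\leq\eta'\leq\frac12$. The vector field $Y(x):=\eta(\|x\|)x/\|x\|$ is preserved by $f$, and $DY$ is symmetric with eigenvalues in $[0,\frac12]$. Put
\[
Z_s(x,y):=\big(Y(x),\ y-sDY(x)y\big),\qquad s\in[0,1].
\]
The field $Z_1$ is the sum of the canonical Liouville field and the cotangent lift of $Y$. It is thus a Liouville field preserved by $F$. The map $F$ also preserves $Z_0$, since $Df$ is constant along the orbits of $Y$. So it preserves every $Z_s$. The norm strictly increases along $Z_s$ outside the $F$-invariant disc $\{\|x\|\leq1,\ y=0\}$, and each orbit outside this disc crosses the sphere of radius $2$ exactly once, transversally. By acting on orbits, $F$ induces an isotopy $(\varphi_s)$ of diffeomorphisms of $L$. The map $\varphi_1$ preserves the contact structure defined by $Z_1$. Interpolating linearly between $Z_1$ and the radial Liouville field and applying Gray's theorem on $L$, we see that $\varphi_1$ is isotopic to a contactomorphism of the standard structure.

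It remains to identify $\varphi_0$. Over $X\times(0,\infty)$, the quotient of $F$ reads $(\xi,r,y)\mapsto(c(\xi,r),M(\xi,r)y)$ in our trivialization. The matrix $M$ is the identity for $r\leq\frac14$ and near $\partial X$, and it is independent of $r$ for $r\geq\frac12$. Let $\bar r$ be a smooth non-decreasing function of $r$, equal to $r$ for $r\leq\frac12$ and constant for $r\geq1$. The matrices $M(\xi,s\bar r)$, $s\in[0,1]$, deform $F$ to $c\times\id$ through maps preserving $Z_0$. Represent the space of orbits of $Z_0$ by the boundary of $\{\|x\|\leq2,\ \|y\|\leq1\}$, with its corner rounded. The part of its quotient lying over $X\times[\frac14,2]$ is a copy of $X\times\Delta$ in $L$, which $c\times\id$ preserves. So $\varphi_0$ is isotopic to the top of the image of $c$ under
\[
\mathcal{C}(X)\to\mathcal{C}(X\times\Delta)\to\mathcal{C}(L).
\]
By (1) and (2), this composition is surjective on $\pi_0$.
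\end{proof}

\end{document}
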